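# A short proof of full indexability for queueing control and asset management

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glazebrook, Hodge and Kirkbride proved that two kinds of project competing for a divisible resource are *fully indexable*: queues served from a common pool of servers, and assets maintained by investment. The key fact is that the increments of the bias function of a single project increase with a cost parameter. We give a short proof. The optimality equations say that a certain function of the state is constant. We ask only that it be decreasing, and show that the bias increments form the least nonnegative sequence for which this holds. Raising the parameter makes the requirement harder to meet, so the least sequence goes up. For queues, the same minimality gives monotonicity in the queue length. The proof is self-contained and needs no concavity assumptions.

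*AMS subject classifications.* Primary 68M20; secondary 90B22, 90B36.

*Key words and phrases.* Asset management, dynamic programming, full indexability, least fixed point, monotone policy, queueing control.

## 1. Introduction

Gittins [3] solved the multi-armed bandit problem by attaching an *index* to each state of each project. Whittle [14] extended the idea to restless projects through a Lagrangian relaxation in which effort is bought at a price. His index exists only for *indexable* projects, those whose demand for effort falls in every state as the price rises. Extensions to several levels of effort were outlined by Weber [13] and developed by Niño-Mora [8], who gives sufficient conditions based on partial conservation laws.

Glazebrook, Hodge and Kirkbride [4] call the multi-level property *full indexability*. Their main result, Theorem 9 of [4], establishes it for a queue whose service rate depends on the number of servers hired. Their proof takes the existence of optimal policies monotone in the queue length from Stidham and Weber [9]. It shows that the bias increments are continuous in the holding cost rate, derives a renewal formula for them, and deduces that only finitely many policies are optimal at each rate. It then follows the optimal policy through its successive changes, treating ties separately. Their Theorem 11 adapts the argument to a generalization of the *spinning plates* model of [5].

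We obtain both theorems from one minimality property of the bias increments. The ingredients are classical. George and Harrison [2] write the optimality equations for service rate control as a recursion for these increments. Our main lemma applies the least fixed point argument of Knaster and Tarski [10] to the differenced equations, after uniformization as in Lippman [7]. The closest earlier method known to us propagates supermodularity in the state and a parameter through value iteration; see Koole [6], Çil, Örmeci and Karaesmen [1] and Vercraene, Gayon and Karaesmen [12]. The order preservation used below is the property that drives such inductions. Using it directly in the average cost equations lets us treat the queue without an induction on the horizon or a passage to the limit.

Section 2 describes a single birth–death project and proves the minimality property. Section 3 applies it to service stations, and recovers along the way the case of Stidham and Weber's theorem used in [4]. Section 4 treats assets, and Section 5 concludes. We use only elementary facts about Markov chains. The words *increasing* and *decreasing* have their weak sense throughout.

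## 2. A model for a single project

A project has states $0,1,\ldots,A$, where $A=\infty$ is allowed. When resource level $a\in\{0,1,\ldots,L\}$ is applied in state $n$, the state jumps to $n+1$ at rate $\lambda(a,n)$ and to $n-1$ at rate $\mu(a,n)$. These rates are bounded by a constant $B>0$, and vanish when the jump would leave the state space. As in [4], a *policy* is a map from states to resource levels.

Let $d$ be a nonnegative increasing function of the state, and let $h>0$. For a *cost project*, the problem $Q(h)$ is to minimize the long run average of $hd(n)+a$. For a *reward project*, it is to maximize the long run average of $hd(n)-a$. An optimal policy must be optimal from every initial state.

**Definition 1** (Full indexability). The project is fully indexable if there are policies $u(h)$, optimal for $Q(h)$, such that $u(h,n)$ is increasing in $h$ for each state $n$.

**Remark.** This is the form in which [4] proves the property. The original form fixes a weight $h_0$ on $d$, charges $W$ per unit of resource, and asks that the optimal level decrease with $W$. Division by $W$ turns that problem into $Q(h_0/W)$. The endpoints cause no difficulty. At $h=0$ it is optimal always to use level $0$. At $W=0$ it is optimal in both models below always to use level $L$, by the usual coupling of birth–death processes.

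We work with real sequences $z=\{z(n),1\le n\le A\}$, ordered pointwise. By convention $z(0)=0$, and $z(A+1)=0$ when $A$ is finite. Write
$$
D_az(n)=\lambda(a,n)z(n+1)-\mu(a,n)z(n)
$$
and
$$
G_hz(n)=
\begin{cases}
hd(n)+\min_a\{D_az(n)+a\} & \text{for a cost project},\\
hd(n)+\max_a\{D_az(n)-a\} & \text{for a reward project}.
\end{cases}
\tag{1}
$$
Let $\gamma(h)$ be the optimal value of $Q(h)$. The increments $\Delta v(h,n)=v(h,n)-v(h,n-1)$ of the *bias function* $v(h,\cdot)$ are specified by the optimality equations
$$
G_hz(n)=\gamma(h)\quad\text{for all } n,\qquad z=\Delta v(h,\cdot).
\tag{2}
$$
These are the equations of [4]. The rescaling of time made there only multiplies $\Delta v$ by a positive constant. We shall construct a solution of (2), so its existence is not assumed.

**Definition 2** (Barriers). A sequence $z\ge0$ is an *$h$-barrier* if $G_hz(n)$ is decreasing in $n$.

Since $d$ is increasing, the definition becomes more demanding as $h$ grows. This observation is the source of indexability.

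**Lemma 1.** *Suppose that an $h$-barrier exists for every $h>0$. Then there is a least $h$-barrier $y_h$, and $G_hy_h(n)$ does not depend on $n$. Moreover $y_h(n)$ is increasing in $h$, strictly so if $d(n)>d(n-1)$.*

*Proof.* Put $\varepsilon=1/(2B)$ and
$$
T_hz(n)=z(n)+\varepsilon\{G_hz(n)-G_hz(n-1)\},\qquad 1\le n\le A.
$$
The $h$-barriers are the sequences $z\ge0$ with $T_hz\le z$.

By (1), $G_hz(n)$ is increasing in $z(n+1)$, decreasing in $z(n)$, and $B$-Lipschitz in each. Hence $T_hz(n)$ is increasing in $z(n-1)$ and in $z(n+1)$. It is also increasing in $z(n)$, because the term in braces is $2B$-Lipschitz in $z(n)$. Thus $T_h$ preserves order. Also $T_h0=\varepsilon h\Delta d\ge0$, where $\Delta d(n)=d(n)-d(n-1)$.

Let $y_h$ be the pointwise infimum of all $h$-barriers. For each $h$-barrier $z$ we have $T_hy_h\le T_hz\le z$. So $T_hy_h\le y_h$, and $y_h$ is an $h$-barrier. Then $T_hy_h$ is one too, since $T_hy_h\ge T_h0\ge0$ and $T_h(T_hy_h)\le T_hy_h$. Minimality gives $T_hy_h=y_h$, which says that $G_hy_h$ is constant.

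If $h'>h$, then $T_{h'}z=T_hz+\varepsilon(h'-h)\Delta d$. Every $h'$-barrier is therefore an $h$-barrier, so $y_{h'}\ge y_h$. Applying $T_{h'}$ to this inequality gives $y_{h'}\ge y_h+\varepsilon(h'-h)\Delta d$. ∎

Two standard facts connect $y_h$ with optimal policies. The first is the usual verification argument, and the second is the simplest case of Topkis's monotonicity theorem [11]. Call a policy *greedy for $y$* if it attains the extremum in (1), with $z=y$, in every state.

**Lemma 2.** *Let $y\ge0$ satisfy $G_hy\equiv\gamma$. Let $\pi$ be a stationary distribution of a policy $u$, with $\sum_n\pi(n)y(n)<\infty$. Then the mean cost rate under $\pi$ is at least $\gamma$ (for a reward project, the mean reward rate is at most $\gamma$). Equality holds if $u$ is greedy for $y$.*

*Proof.* The flows between $n$ and $n+1$ balance:
$$
\pi(n)\lambda(u(n),n)=\pi(n+1)\mu(u(n+1),n+1).
$$
So the upward and downward terms of $\sum_n\pi(n)D_{u(n)}y(n)$ form the same convergent series, and the sum is zero. For a cost project,
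$$
hd(n)+u(n)+D_{u(n)}y(n)\ge\gamma,
$$
with equality if $u$ is greedy. Now average over $\pi$. The reward case is the same, with $-u(n)$ in place of $u(n)$ and the inequality reversed. ∎

**Lemma 3.** *If $f$ and $g$ are real functions on $\{0,\ldots,L\}$ and $g$ is increasing, the largest maximizer of $f+g$ is at least the largest maximizer of $f$.*

*Proof.* If $a$ maximizes $f$ and $a'<a$, then $(f+g)(a')\le(f+g)(a)$. ∎

## 3. The allocation of servers to a station

A *station* is a cost project with $A=\infty$, $L=S$ and $d(n)=n$. Customers arrive at rate $\lambda>0$. When the station is nonempty, a team of $a$ servers from the pool gives service at rate $\mu(a)$.

**Assumption 1.** $0\le\mu(0)<\mu(1)<\cdots<\mu(S)$ and $\mu(S)>\lambda$.

This follows from Assumption 1 of [4], which also requires $\mu$ to be strictly concave.

Write $\phi(q)=\max_a\{\mu(a)q-a\}$. Since $\phi(0)=0$, definition (1) becomes
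$$
G_hz(n)=hn+\lambda z(n+1)-\phi(z(n)),\qquad n\ge0.
\tag{3}
$$
In particular, (2) determines $\Delta v(h,1),\Delta v(h,2),\ldots$ in turn from $\gamma(h)$. We shall use the bounds
$$
\max\{0,\mu(S)q-S\}\le\phi(q)\le\mu(S)q,\qquad q\ge0.
\tag{4}
$$

### 3.1. Stations are fully indexable

The following is Theorem 9 of [4]. Part (ii) includes the monotonicity in $n$ which that paper builds into the definition of a fully indexable station.

**Theorem 4** (Full indexability). *Under Assumption 1:*

(i) *the function $\Delta v(\cdot,n)$ is strictly increasing for every $n\ge1$;*

(ii) *the station is fully indexable, by optimal policies $u(h,n)$ which are increasing in $n$ as well as in $h$.*

*Proof.* *Step 1: monotonicity in $h$.* Take $z(n)=Cn$ with $C=(h+S)/\{\mu(S)-\lambda\}$. By (3) and (4), for $n\ge1$,
$$
\begin{aligned}
G_hz(n)-G_hz(n-1)&=h+\lambda C-\phi(Cn)+\phi(C(n-1))\\
&\le h+S-\{\mu(S)-\lambda\}C=0.
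\end{aligned}
$$
So $z$ is an $h$-barrier and Lemma 1 applies. The least barrier satisfies $y_h(n)\le Cn$ and $G_hy_h\equiv\gamma$ for some constant $\gamma$. For each $n\ge1$, $y_h(n)$ is strictly increasing in $h$.

*Step 2: monotonicity in $n$.* Take $z(n)=y_h(n+1)$ for $n\ge1$. By (3),
$$
G_hz(0)=\gamma-h+\phi(y_h(1))\ge\gamma-h,\qquad G_hz(n)=\gamma-h\quad(n\ge1).
$$
So $z$ is an $h$-barrier, and minimality gives $y_h(n)\le y_h(n+1)$.

Let $u(h,n)$ be the largest maximizer of $\mu(a)y_h(n)-a$. The policy $u(h)$ is greedy for $y_h$. By Steps 1 and 2 and Lemma 3, $u(h,n)$ is increasing in both arguments.

*Step 3: optimality.* Because $\lambda>0$, every state leads to all higher states. Under any policy, therefore, either the queue length tends to infinity in probability, or the queue enters a unique positive recurrent class almost surely. So a policy of finite cost has a stationary distribution with finite mean, and its cost is the corresponding stationary average. Since $y_h(n)\le Cn$, Lemma 2 shows that this cost is at least $\gamma$.

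By (3) and (4), $\mu(S)y_h(n)\ge\phi(y_h(n))\ge hn-\gamma$. Hence $y_h(n)\to\infty$, and $u(h,n)=S$ for all large $n$. As $\mu(S)>\lambda$, the policy $u(h)$ has a stationary distribution with a geometric tail. By Lemma 2 its cost is exactly $\gamma$.

Thus $u(h)$ is optimal, which proves (ii). Also $\gamma=\gamma(h)$, so $y_h$ is the unique solution $\Delta v(h,\cdot)$ of (2), and Step 1 proves (i). ∎

## 4. Spinning plates: Investment in an asset

An *asset* is a reward project with $A<\infty$ and $L=R\ge1$. Investment speeds its improvement and slows its deterioration.

**Assumption 2.** The rate $\lambda(\cdot,n)$ is strictly increasing for $n<A$, and the rate $\mu(\cdot,n)$ is strictly decreasing for $n\ge1$.

In [4] these functions are also taken to be strictly concave and strictly convex, respectively.

If all downward rates are positive, (2) determines $\Delta v(h,A),\ldots,\Delta v(h,1)$ in turn. But Assumption 2 allows $\mu(R,n)=0$, and then (2) can have several solutions. To cover this case too, we take the bias function in its usual meaning, as the limit of finite horizon relative values. Thus $\Delta v(h,\cdot)=\lim_k\Delta V_k$, where
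$$
V_0=0,\qquad V_{k+1}=V_k+\varepsilon\,G_h\Delta V_k
\tag{5}
$$
are the optimal $k$-step returns of the asset uniformized with time step $\varepsilon=1/(2B)$. The proof below shows that this limit exists and solves (2).

### 4.1. Assets are fully indexable

The following is Theorem 11 of [4].

**Theorem 5** (Full indexability). *Under Assumption 2:*

(i) *the function $\Delta v(\cdot,n)$ is increasing for $1\le n\le A$, and strictly increasing if $d(n)>d(n-1)$;*

(ii) *the asset is fully indexable.*

*Proof.* We first build an $h$-barrier. Let $n<A$ and fix $z(n)\ge0$. As a function of $z(n+1)$, the quantity $G_hz(n)$ is continuous and is at most $hd(A)$ at zero. It tends to infinity because $\lambda(R,n)>0$. We may therefore choose $z(1),\ldots,z(A)\ge0$ in turn so that $G_hz(n)=hd(A)$ for all $n<A$. There is no upward jump from $A$, so $G_hz(A)\le hd(A)$. Hence $z$ is an $h$-barrier and Lemma 1 applies.

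Let $u(h,n)$ be the largest maximizer of
$$
\lambda(a,n)y_h(n+1)-\mu(a,n)y_h(n)-a.
$$
Raising $h$ raises $y_h$, and so adds an increasing function of $a$ to this expression. By Lemma 3, $u(h,n)$ is increasing in $h$. In a finite chain, the long run reward from any initial state is the mean reward under some stationary distribution. Lemma 2 therefore shows that the greedy policy $u(h)$ is optimal and that $G_hy_h\equiv\gamma(h)$. This proves (ii).

Finally, differencing (5) gives $\Delta V_k=T_h^k0$. These sequences increase with $k$ and are bounded above by $y_h$. By continuity their limit is a nonnegative fixed point of $T_h$. It is thus an $h$-barrier, and so equals $y_h$. Hence $\Delta v(h,\cdot)=y_h$, and (i) follows from Lemma 1. ∎

## 5. Conclusions and proposals for further work

In both models of [4], the bias increments form the least barrier, and full indexability follows because the set of barriers shrinks as $h$ grows. The comparison is made directly between any two values of $h$. It therefore needs neither continuity in $h$ nor an analysis of ties. The laws of diminishing returns assumed in [4] also play no part in it.

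The longer proof in [4] yields something beyond the two theorems, namely a piecewise linear description of $\Delta v(\cdot,n)$ on which an algorithm for the indices is based. We have not rederived that description.

The birth–death structure is what makes $T_h$ preserve order. It would be useful to know which projects with larger jumps retain this property, since Lemma 1 would carry over to them.

## References

[1] Çil, E. B., Örmeci, E. L. and Karaesmen, F. (2009). Effects of system parameters on the optimal policy structure in a class of queueing control problems. *Queueing Syst.* **61** 273–304.

[2] George, J. M. and Harrison, J. M. (2001). Dynamic control of a queue with adjustable service rate. *Oper. Res.* **49** 720–731.

[3] Gittins, J. C. (1979). Bandit processes and dynamic allocation indices (with discussion). *J. Roy. Statist. Soc. Ser. B* **41** 148–177.

[4] Glazebrook, K. D., Hodge, D. J. and Kirkbride, C. (2011). General notions of indexability for queueing control and asset management. *Ann. Appl. Probab.* **21** 876–907. arXiv:1211.1775.

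[5] Glazebrook, K. D., Kirkbride, C. and Ruiz-Hernandez, D. (2006). Spinning plates and squad systems: Policies for bi-directional restless bandits. *Adv. in Appl. Probab.* **38** 95–115.

[6] Koole, G. (2006). Monotonicity in Markov reward and decision chains: Theory and applications. *Found. Trends Stoch. Syst.* **1** 1–76.

[7] Lippman, S. A. (1975). Applying a new device in the optimization of exponential queuing systems. *Oper. Res.* **23** 687–710.

[8] Niño-Mora, J. (2022). Multi-gear bandits, partial conservation laws, and indexability. *Mathematics* **10** 2497. arXiv:2601.13026.

[9] Stidham, S. and Weber, R. R. (1989). Monotonic and insensitive optimal policies for control of queues with undiscounted costs. *Oper. Res.* **37** 611–625.

[10] Tarski, A. (1955). A lattice-theoretical fixpoint theorem and its applications. *Pacific J. Math.* **5** 285–309.

[11] Topkis, D. M. (1978). Minimizing a submodular function on a lattice. *Oper. Res.* **26** 305–321.

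[12] Vercraene, S., Gayon, J.-P. and Karaesmen, F. (2018). Effects of system parameters on the optimal cost and policy in a class of multidimensional queueing control problems. *Oper. Res.* **66** 150–162.

[13] Weber, R. R. (2007). Comments on: Dynamic priority allocation via restless bandit marginal productivity indices. *TOP* **15** 211–216.

[14] Whittle, P. (1988). Restless bandits: Activity allocation in a changing world. *J. Appl. Probab.* **25A** 287–298.
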